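# Iterated chromatic localisation by right translation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strickland and Bellumat showed that a finite monoid $\mathbb Q$ acts on the stable homotopy category by functors that include all composites of localisations at wedges of $K(0),\dots,K(n-1)$. We give a short proof in their full axiomatic generality, including the coherence of the action. The category is equivalent to a category of $\mathbb Q$-shaped diagrams defined by two conditions. Both conditions are invariant under right translation in $\mathbb Q$, and right translation is the required action.

## 1. The theorem

Fix $n\ge1$ and put $N=\{0,\dots,n-1\}$. Let $\mathbb P$ be the set of subsets of $N$, ordered by inclusion. Let $\mathbb Q$ be the set of upward closed subsets of $\mathbb P$, ordered by *reverse* inclusion. Put
$$uA=\{C: A\subseteq C\},\qquad vA=\{C: A\cap C\neq\emptyset\},$$
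$$U*V=\{A\cup B : A\in U,\ B\in V,\ a\le b\text{ for all }a\in A,\ b\in B\}.$$
This product makes $\mathbb Q$ an ordered monoid (Lemma 1), and hence a monoidal category.

A *localisation* $L$ of a triangulated category is given by two strictly full triangulated subcategories, the *acyclic* and the *local* objects, such that:

- every map from an acyclic object to a local object is zero;
- every $X$ has a map $X\to LX$ with local target and acyclic fibre.

Any map with local target and acyclic fibre is called an *$L$-localisation*, and any map with acyclic fibre is an *$L$-equivalence*. As usual, $L$ is an exact functor and is determined by its kernel, the acyclic objects.

Given localisations $L_0,\dots,L_{n-1}$ and a set $A=\{a_1<\dots<a_r\}\subseteq N$, put $\phi_A=L_{a_1}\cdots L_{a_r}$. Call an object *$A$-acyclic* if it is $L_a$-acyclic for all $a\in A$. Call it *$A$-local* if all maps to it from $A$-acyclic objects vanish. Write $\lambda_A$ for the corresponding localisation; its existence will be part of the conclusion.

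**Theorem.** *Let $\mathcal C$ be a strong stable derivator on finite posets, with underlying category $\mathcal B$. Let $L_0,\dots,L_{n-1}$ be localisations of $\mathcal B$ such that*
$$L_jL_i=0\quad\text{whenever } i<j. \tag{H}$$
*Then every $\lambda_A$ exists, and there is a strong monoidal functor $\theta\colon(\mathbb Q,*)\to(\operatorname{End}(\mathcal B),\circ)$ with*
$$\theta_{uA}\cong\phi_A,\qquad \theta_{vA}\cong\lambda_A,\qquad \theta_UX\cong\operatorname*{holim}_{A\in U}\phi_AX .$$
*The same holds with $\operatorname{End}(\mathcal B)$ replaced by the monoidal category of endomorphisms of the derivator $\mathcal C$.*

The homotopy limit refers to the coherent cube constructed in Lemma 4.

In [SB], $\mathcal B$ is compactly generated and $L_i$ is localisation at a homology theory $K(i)_*$. Such localisations exist by [Kr, Theorem 7.5.1 and Proposition 5.2.1]. Their fracture axiom says that $K(j)_*\lambda_A=0$ for $j>\max A$, and (H) is the case $A=\{i\}$. So the theorem above contains their main theorem [SB, Theorem 1.8]. In particular it applies to $p$-local spectra and the Morava $K$-theories.

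### Previous work

Fracture squares go back to Bousfield. For spectra, Antolín-Camarena and Barthel [AB] construct the cube $A\mapsto\phi_A$ and prove, under (H), the fracture cube formula for $\lambda_A$.

The monoid $\mathbb Q$ and its action are due to Strickland and Bellumat [SB]; see also the thesis [B1]. Bellumat [B2] adapts their argument to stratified tensor triangulated categories with finite Balmer spectrum. I know of no different proof of the theorem.

The proof in [SB] compares the iterated limit $\theta_U\theta_V$ with the single limit $\theta_{U*V}$. To do so it introduces two derivators of doubly localising objects and one of double fracture objects. It relates these by Beck–Chevalley transformations, and it proves that $(A,B)\mapsto A\cup B$ is homotopy cofinal by contracting comma posets. This rests on preliminary theories of poset homotopy, thick subderivators and anafunctors.

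### What is new

Our proof never compares those two limits. It rests on two observations.

1. The product $*$ distributes over **intersections**, as well as over unions. So translation in $\mathbb Q$ preserves the Mayer–Vietoris property of diagrams.
2. The fracture objects of [SB] are exactly the Mayer–Vietoris diagrams in which **left** multiplication by $u\{i\}$ is $L_i$-localisation. By associativity, **right** translation preserves this condition.

Hence $\mathbb Q$ acts strictly on fracture objects, and the composition law holds there as an equality of functors. The associativity and unit axioms for $\theta$, which are not written out in [SB], follow at once. We need no double diagrams, cofinality arguments, total fibres, calculus of fractions or compact generation.

From [SB] we keep the definitions, and the idea of identifying fracture objects first with cubes and then with objects of $\mathcal B$. We prove these identifications directly. No result of [SB] or [AB] is used.

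## 2. Standard facts about derivators

A derivator is in particular a strict 2-functor. It assigns a category $\mathcal C(P)$ of coherent diagrams to each finite poset $P$, a restriction functor $f^*$ to each monotone map $f$, and a transformation $f^*\to g^*$ to each inequality $f\le g$. Each $f^*$ has a left adjoint $f_!$ and a right adjoint $f_*$. We regard $p\in P$ as a map from the one-point poset and write $Y_p=p^*Y$.

We use only the following facts about strong stable derivators. They are all familiar for diagrams of spectra.

**(D1)** Each $\mathcal C(P)$ is triangulated, and isomorphisms are detected vertexwise. The functors $f^*,f_!,f_*$ are exact, and each $f^*\to g^*$ is a transformation of exact functors. See [G1, §1, Theorem 4.16, Corollary 4.19] and [G2].

**(D2)** One has $(f_*Z)_q\cong\operatorname{holim}_{q\le f(p)}Z_p$, and dually for $f_!$. If $f$ is an order embedding, the counit $f^*f_*\to1$ is invertible [G1, §1]. In particular, for $T\in\mathcal B$, the diagram $p_!T$ is constant with value $T$ on $\{q\ge p\}$ and zero elsewhere. Likewise $p_*T$ is constant with value $T$ on $\{q\le p\}$ and zero elsewhere.

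**(D3)** Cartesian squares form a triangulated subcategory, being the essential image of a fully faithful exact functor. A square with two parallel invertible edges is cartesian, and parallel edges of a cartesian square have isomorphic fibres [G1, Propositions 3.12 and 3.13]. Hence, if three corners of a cartesian square lie in a triangulated subcategory of $\mathcal B$, so does the fourth.

**(D4)** For each finite poset $R$, the shift $\mathcal C^R=\mathcal C(-\times R)$ is a strong stable derivator. Restriction along a map $R'\to R$ preserves cartesian squares [G1, §2 and Proposition 4.3].

## 3. The action

Write $\mathbf 1=\mathbb P$, $\mathbf 0=\emptyset$ and $e_i=u\{i\}=v\{i\}$ for these elements of $\mathbb Q$. For $C\subseteq N$ put $C_{\le k}=\{c\in C:c\le k\}$, and define $C_{\ge k}$ similarly. We set $\min\emptyset=\infty$.

**Lemma 1.** *$\mathbb Q$ is an ordered monoid with unit $\mathbf 1$. In each variable, $*$ preserves $\mathbf 0$, binary unions and binary intersections. Moreover,*
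$$e_i*U=\{C: i\in C,\ C_{\ge i}\in U\}\subseteq U. \tag{1}$$

*Proof.* We have
$$C\in U*V\iff C_{\le k}\in U\text{ and }C_{\ge k}\in V\text{ for some }k\in N.$$
For $\Leftarrow$, write $C=C_{\le k}\cup C_{\ge k}$. For $\Rightarrow$, given $C=A\cup B$ as in the definition, take $k=\max(A\cup\{0\})$ and use upward closure. Call such a $k$ a *witness*.

This description shows that $U*V$ is upward closed, and that $*$ is monotone and preserves $\mathbf 0$ and unions. Suppose that $k$ witnesses $C\in U*V$ and $k'$ witnesses $C\in U'*V$. Then $\max(k,k')$ witnesses $C\in(U\cap U')*V$. Together with monotonicity, this gives
$$(U\cap U')*V=(U*V)\cap(U'*V).$$
In the other variable use $\min(k,k')$.

Both bracketings of $U*V*W$ consist of the sets $A\cup B\cup C$ with $A\in U$, $B\in V$, $C\in W$ and with $A\le B$, $A\le C$, $B\le C$ elementwise. The unit law follows from $\emptyset\in\mathbf 1$ and upward closure. Finally, any witness for $C\in e_i*U$ is at least $i$, and then $i$ is also a witness. This gives (1). ∎

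**Definition.** A diagram $Y\in\mathcal C(\mathbb Q)$ is a *sheaf* if it satisfies (F1) below. It is a *fracture diagram* if it satisfies (F1) and (F2).

**(F1)** $Y_{\mathbf 0}=0$, and for all $U,V\in\mathbb Q$ the following restriction of $Y$ is a cartesian square:
$$\begin{array}{ccc}Y_{U\cup V}&\longrightarrow&Y_U\\ \downarrow&&\downarrow\\ Y_V&\longrightarrow&Y_{U\cap V}.\end{array}$$

**(F2)** For all $i\in N$ and $U\in\mathbb Q$, the map $Y_U\to Y_{e_i*U}$ is an $L_i$-localisation.

Let $\mathcal F\subseteq\mathcal C(\mathbb Q)$ be the full subcategory of fracture diagrams. Define $\rho_V\colon\mathbb Q\to\mathbb Q$ by $\rho_V(U)=U*V$, and put $\tau_V=\rho_V^*$. Thus
$$(\tau_VY)_U=Y_{U*V}.$$

**Proposition 2.** *The assignment $V\mapsto\tau_V$ is a strict monoidal functor $\mathbb Q\to\operatorname{End}(\mathcal F)$.*

*Proof.* The functor $\tau_V$ preserves (F1) because $\rho_V$ preserves $\mathbf 0$, $\cup$ and $\cap$. It preserves (F2) because $(e_i*U)*V=e_i*(U*V)$. We have $\tau_{\mathbf 1}=1$ and
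$$\tau_V\tau_W=(\rho_W\rho_V)^*=\tau_{V*W}.$$
An inequality $V\le W$ gives $\rho_V\le\rho_W$, and so a transformation $\tau_V\to\tau_W$. These transformations respect vertical and horizontal composition, because $\mathcal C$ is a strict 2-functor and there is at most one 2-cell between two monotone maps. ∎

## 4. A fracture diagram is determined by its initial vertex

We now show that $Y\mapsto Y_{\mathbf 1}$ is an equivalence $\mathcal F\to\mathcal B$. The first lemma is the standard device of attaching cells one vertex at a time.

**Lemma 3.** *Let $P$ be a finite poset, with a localisation $M_p$ of $\mathcal B$ for each $p\in P$. Then $\mathcal C(P)$ has a localisation in which:*

- *$Z$ is local if and only if each $Z_p$ is $M_p$-local;*
- *the acyclic objects form the triangulated subcategory generated by the diagrams $p_!T$, where $p\in P$ and $T$ is $M_p$-acyclic.*

*Proof.* For such $T$ and $Z$ we have $\operatorname{Hom}(p_!T,Z)=\operatorname{Hom}(T,Z_p)=0$.

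Given $Y\in\mathcal C(P)$, run through $P$ in a total order extending its partial order. At step $p$, let $T\to Y_p$ be the fibre of $Y_p\to M_pY_p$, and replace $Y$ by the cone of the adjoint map $p_!T\to Y$. By (D2), this makes the value at $p$ local and leaves the values at earlier vertices unchanged. We end with a map from the original diagram to a local one. Its fibre is acyclic by the octahedral axiom. ∎

For $i<\min A$, call the map $Z_A\to Z_{\{i\}\cup A}$ an *$i$-edge* of the cube $Z\in\mathcal C(\mathbb P)$. Call $Z$ *localising* if, for each $i$, every $i$-edge is an $L_i$-localisation. In that case $Z_A\cong\phi_AZ_\emptyset$, naturally in $Z$.

**Lemma 4.** *Evaluation at $\emptyset$ is an equivalence from the category of localising cubes to $\mathcal B$.*

*Proof.* A cube $Z$ is localising if and only if

(a) every $i$-edge is an $L_i$-equivalence, and

(b) $Z_B$ is $L_{\min B}$-local for every $B\ne\emptyset$.

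Apply Lemma 3 with $M_\emptyset=1$ and $M_B=L_{\min B}$ for $B\neq\emptyset$. The local cubes are those satisfying (b). For $X\in\mathcal B$, let $\Phi X$ be the localisation of the constant cube $\emptyset_!X$.

The cubes satisfying (a) form a triangulated subcategory containing $\emptyset_!X$. This subcategory also contains each acyclic generator $B_!T$. Indeed, an $i$-edge of $B_!T$ starting at $A$ is invertible unless $i\in B\subseteq\{i\}\cup A$. In that case $i=\min B$, and the edge is the $L_i$-equivalence $0\to T$. Hence $\Phi X$ is localising.

The acyclic generators vanish at $\emptyset$, so $X\to(\Phi X)_\emptyset$ is invertible. For every localising cube $Z$ we have
$$\operatorname{Hom}(\Phi X,Z)\cong\operatorname{Hom}(\emptyset_!X,Z)\cong\operatorname{Hom}(X,Z_\emptyset).$$
So $\Phi$ is left adjoint to evaluation, with invertible unit. The counit $\Phi(Z_\emptyset)\to Z$ is therefore invertible at $\emptyset$. Its component at $A$ is obtained by applying $\phi_A$, so it is invertible everywhere. ∎

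Next we compare cubes with sheaves along the order embedding $u\colon\mathbb P\to\mathbb Q$. Note that $U\le uA$ if and only if $A\in U$. By (D1) and (D3), sheaves form a triangulated subcategory of $\mathcal C(\mathbb Q)$. The next lemma is the usual fact that a sheaf is determined by its values on a basis.

**Lemma 5.**

(i) *Let $Y$ be a sheaf and $\mathcal S\subseteq\mathcal B$ a triangulated subcategory. If all $Y_{uA}$ lie in $\mathcal S$, then so do all $Y_U$.*

(ii) *The functor $u^*$ is an equivalence from sheaves to $\mathcal C(\mathbb P)$, with inverse $u_*$.*

*Proof.* (i) Induct on $|U|$, starting from $Y_{\mathbf 0}=0$. Choose a minimal $A\in U$ and put $V=U\setminus\{A\}\in\mathbb Q$. Then $U=uA\cup V$, and both $V$ and $uA\cap V$ have fewer elements than $U$. Apply (F1) and (D3).

(ii) The diagrams $A_*T$ generate $\mathcal C(\mathbb P)$ as a triangulated category. To see this, take a cube $Z$, run through the sets $A$ in order of decreasing size, and at step $A$ replace $Z$ by the fibre of $Z\to A_*Z_A$. Each step kills the value at $A$ and leaves earlier values unchanged, so we end at $0$.

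The diagram $u_*A_*T\cong(uA)_*T$ has value $T$ at those $U$ that contain $A$, and is zero elsewhere. In particular it vanishes at $\mathbf 0$. In its square (F1), the horizontal edges are invertible if $A\in U$, and the vertical edges are invertible if $A\notin U$. So it is a sheaf. Since $u_*$ is exact, every $u_*Z$ is a sheaf.

We have $u^*u_*\cong1$ by (D2). If $Y$ is a sheaf, the fibre of $Y\to u_*u^*Y$ is therefore a sheaf vanishing at every $uA$. It is zero by (i) with $\mathcal S=0$. ∎

**Proposition 6.** *A sheaf $Y$ is a fracture diagram if and only if $u^*Y$ is localising. Consequently*
$$E\colon\mathcal F\to\mathcal B,\qquad EY=Y_{\mathbf 1},$$
*is an equivalence, with inverse $S=u_*\Phi$.*

*Proof.* By (1), $e_i*uA$ equals $u(\{i\}\cup A)$ if $i\le\min A$, and equals $\mathbf 0$ otherwise. So (F2) implies that $u^*Y$ is localising.

Conversely, suppose that $u^*Y$ is localising, and fix $i$. Let $Y'$ be the restriction of $Y$ along $U\mapsto e_i*U$. It is a sheaf by Lemma 1. The inequalities $U\le e_i*U$ give a map $Y\to Y'$, whose fibre $F$ is also a sheaf. We must show that each $Y'_U$ is $L_i$-local and each $F_U$ is $L_i$-acyclic.

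By Lemma 5(i) it suffices to treat $U=uA$. There are three cases for the map $Y_{uA}\to Y_{e_i*uA}$.

- If $i<\min A$, it is an $i$-edge of $u^*Y$.
- If $i=\min A$, it is the identity of an $L_i$-local object.
- If $i>\min A$, its target is $0$. Its source is $L_{\min A}$-local, and hence $L_i$-acyclic by (H).

In each case it is an $L_i$-localisation. The last assertion follows from Lemmas 4 and 5(ii), since $u\emptyset=\mathbf 1$. ∎

## 5. Proof of the theorem

**The monoidal functor.** Make $S$ and $E$ into an adjoint equivalence, and put
$$\theta_U=E\tau_US,\qquad\text{so that}\qquad\theta_UX=(SX)_U.$$
The structure maps are the unit $1\cong ES=\theta_{\mathbf 1}$ and the isomorphisms
$$\theta_U\theta_V=E\tau_U(SE)\tau_VS\;\cong\;E\tau_U\tau_VS=\theta_{U*V}$$
given by the counit. They are natural in $U$ and $V$ by Proposition 2. The associativity axiom says that two copies of $SE$ may be cancelled in either order, which is the interchange law. The unit axioms are the triangle identities. Thus $\theta$ is strong monoidal.

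**The limit formula.** Since $S=u_*\Phi$, (D2) gives
$$\theta_{uA}X\cong(\Phi X)_A\cong\phi_AX,\qquad \theta_UX\cong\operatorname*{holim}_{A\in U}\,(\Phi X)_A .$$

**The value at $vA$.** Put $Y=SX$. We show that $X\cong Y_{\mathbf 1}\to Y_{vA}$ has $A$-acyclic fibre and $A$-local target. This proves both that $\lambda_A$ exists and that $\theta_{vA}\cong\lambda_A$.

For $a\in A$, formula (1) gives $e_a*\mathbf 1=e_a*vA=e_a$. So in
$$Y_{\mathbf 1}\to Y_{vA}\to Y_{e_a},$$
both the composite and the second map are $L_a$-equivalences, by (F2). Hence so is the first map. Its fibre is therefore $A$-acyclic.

The $A$-local objects form a triangulated subcategory containing the $L_a$-local objects for each $a\in A$. We show by induction on $|B|$ that $Y_{vB}$ is $A$-local for every $B\subseteq A$. For $B=\emptyset$ it is zero. Otherwise put $b=\min B$ and $B'=B\setminus\{b\}$. Using (1), we have
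$$vB=e_b\cup vB',\qquad e_b\cap vB'=e_b*vB'.$$
The objects $Y_{e_b}$ and $Y_{e_b*vB'}$ are $L_b$-local by (F2), and $Y_{vB'}$ is $A$-local by induction. So $Y_{vB}$ is $A$-local by (F1) and (D3).

This proves the theorem for $\operatorname{End}(\mathcal B)$.

**Endomorphisms of the derivator.** Let $L$ be a localisation of $\mathcal B$ and $R$ a finite poset. Lemma 3, with $L$ at every vertex, gives a localisation of $\mathcal C(R)$ whose local objects are the vertexwise local diagrams. Its acyclic objects are vertexwise acyclic, since the generators are. Conversely, the localisation of a vertexwise acyclic diagram is vertexwise both local and acyclic, and so is zero.

Both classes are therefore defined vertexwise and are preserved by restriction. So $L$ extends to an endomorphism of $\mathcal C$. This extension is characterised, up to unique isomorphism under the identity, by a transformation $1\to L$ that is vertexwise an $L$-localisation.

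The extended $L_i$ satisfy (H), so everything above applies to each $\mathcal C^R$. We obtain full subcategories $\mathcal F(R)\subseteq\mathcal C(\mathbb Q\times R)$ and equivalences $E\colon\mathcal F(R)\to\mathcal C(R)$. Restriction in $R$ preserves (F1) by (D4), and preserves (F2) by the preceding paragraph. Thus the $\mathcal F(R)$ form a prederivator $\mathcal F$, on which $\mathbb Q$ acts strictly by the functors $(\rho_V\times1)^*$.

The strict morphism $E\colon\mathcal F\to\mathcal C$ is a levelwise equivalence, so it has a pseudonatural adjoint inverse $S$. The same formula $\theta_U=E\tau_US$ now defines a strong monoidal functor to $\operatorname{End}(\mathcal C)$, and the limit formula holds as before.

At each $R$, the map $1\to\theta_{vA}$ is the localisation whose acyclic objects are the vertexwise $A$-acyclic diagrams. Hence $\theta_{vA}\cong\lambda_A$ in $\operatorname{End}(\mathcal C)$. Finally, $uA=e_{a_1}*\dots*e_{a_r}$ and $e_a=v\{a\}$, so monoidality gives $\theta_{uA}\cong\phi_A$ in $\operatorname{End}(\mathcal C)$. ∎

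**Comparison with the anafunctors of [SB].** By Lemma 5 and Proposition 6, $\mathcal F$ consists of the right Kan extensions along $u$ of localising cubes. This is the definition of fracture objects in [SB, §8]. Their anafunctor $\theta_U$ is the span
$$\mathcal C\xleftarrow{\;E\;}\mathcal F\xrightarrow{\;E\tau_U\;}\mathcal C,$$
which is isomorphic to our $E\tau_US$. So we have also proved the precise anafunctor statements $\theta_{uA}\simeq\phi_A$, $\theta_{vA}\simeq\lambda_A$ and $\theta_U\theta_V\simeq\theta_{U*V}$ of that section.
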